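\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{property}{Property}

\newcommand{\Qinv}[1]{Q^{-1}\left(#1\right)}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}

\title{Time-space tradeoffs for lossy compression\\ in the finite blocklength regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the rate of a lossy source code in terms of the running time $T$ and the working memory $S$ of its encoder, with no assumption on the codebook or the decoder. For a discrete memoryless source at blocklength $n$, let $p=T/n$. Up to $O(\log n/n)$, the rate of every random-access encoder exceeds the Gaussian approximation $R(d)+\sqrt{V(d)/n}\,\Qinv{\epsilon}$ by at least $(pS)^{-O(p\log 2p)}$. If the access pattern does not depend on the data, the excess is at least of order $p^{-6}S^{-2}$. In particular, the best linear-time encoder misses $R(d)$ by $S^{-\Theta(1)}$, and an encoder that attains the dispersion with polylogarithmic memory needs time $\Omega(n\log n/(\log\log n)^2)$. The same tradeoffs bound the gap to capacity of channel decoders. The bounds are unconditional.
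\end{abstract}

\begin{IEEEkeywords}
branching programs, complexity, converse, dispersion, finite blocklength regime, lossy source coding, time-space tradeoffs.
\end{IEEEkeywords}

\section{Introduction}

At blocklength $n$ and excess-distortion probability $\epsilon$, the least rate of a lossy code for a memoryless source is \cite{kv,ik}
\begin{equation}
R(d)+\sqrt{\frac{V(d)}{n}}\,\Qinv{\epsilon}+O\left(\frac{\log n}{n}\right). \label{eq:kv}
\end{equation}
One reason to study short blocks is that long ones are thought to be expensive. Blocklength, however, is a property of the code, and cost is a property of the algorithm. In lossless compression the two come apart: an arithmetic coder attains the first two terms of \eqref{eq:kv} in one pass with $O(\log n)$ bits of memory. Nothing in \eqref{eq:kv} excludes a lossy code with an equally cheap encoder.

This paper excludes it. Suppose that the encoder has random access to the source, makes $T=pn$ steps and has $S$ nats of working memory. We show that, whatever the code, its rate is at least
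\begin{equation}
R(d)+\sqrt{\frac{V(d)}{n}}\,\Qinv{\epsilon}+\Delta(p,S)-O\left(\frac{\log n}{n}\right), \label{eq:intro}
\end{equation}
where, for positive constants $c$ and $C$,
\begin{equation}
\Delta(p,S)=\begin{cases}(pS)^{-Cp\log 2p} & \text{in general,}\\ c\,p^{-6}S^{-2} & \text{for oblivious encoders.}\end{cases} \label{eq:Delta}
\end{equation}
An encoder is oblivious if its schedule of reads and writes is fixed in advance. Three consequences follow.
\begin{itemize}
\item In linear time, the optimal gap to $R(d)$ lies between two powers of $1/S$. Up to a polynomial, a linear-time algorithm can do no better than encode blocks that fit in its memory.
\item With polylogarithmic memory, a gap that is polynomially small in $n$ requires superlinear time.
\item An oblivious encoder that attains the dispersion has $T^3S=\Omega(n^{13/4})$.
\end{itemize}
The same function $\Delta$ limits how close a channel decoder can come to capacity.

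The idea of the proof is as follows. Given the output of a nearly optimal encoder, the source looks like the output of a memoryless channel driven by the codeword. On $L$ letters of such a channel, extra noise of rate $\eta\ll1/\sqrt L$ cannot be detected. Yet the same noise changes the bits that an encoder computes from $L$ letters as soon as $\eta\gg1/L$. An encoder with little memory must keep writing bits after few reads, and each time it does so it pays for this discrepancy.

The bounds do not determine the tradeoff exactly. Their exponents do not match those of our achievability bound, and for general encoders the dependence on $p$ is exponential.

Section \ref{sec:prelim} defines the model and Section \ref{sec:prior} reviews earlier work. Section \ref{sec:new} gives the general converse bounds and an achievability bound. Section \ref{sec:gauss} derives \eqref{eq:intro}. Sections \ref{sec:BMS} and \ref{sec:DMC} treat the binary memoryless source and the discrete memoryless channel.

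\section{Preliminaries}
\label{sec:prelim}

Logarithms are natural. The alphabets $\A$ and $\B$ are finite. The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on $n$, $T$, $S$ or the code.

\subsection{Operational definitions}

\begin{defn}
A $(T,S)$ program on $\A^n$ has at most $e^S$ configurations, one of which is initial, and makes $T$ steps. In each step the current configuration names an index $j$, and the program reads $x_j$. The configuration and $x_j$ determine the next configuration and at most one bit, which is appended to the output. Every configuration records the number of steps made and the number of bits written.

The program is oblivious if the index read, and whether a bit is written, depend only on the step number.
\end{defn}

This is the multi-output branching program model \cite{bc}. The input is read-only, the output is write-only, and neither counts toward $S$. Transitions are arbitrary, so codebooks and tables of any size are free. A random-access machine with such an input and output, $T$ steps and $s$ bits of workspace is a $(T,O(s+\log T))$ program. Throughout,
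\begin{equation}
p=T/n\ge1,\qquad S\ge\max\{2,\log T\}.
\end{equation}

The source letters are independent with a distribution $P$ of full support on $\A$. The distortion measure is $d(x^n,y^n)=\frac1n\sum_j d(x_j,y_j)$, with $d\colon\A\times\B\to[0,\infty)$. We fix $d_{\min}<d<d_{\max}$ as in \cite{kv}, so that $R(d)>0$, and $0<\epsilon<1$.

\begin{defn}
An $(n,M,d,\epsilon,T,S)$ code consists of a $(T,S)$ program $\mathsf f$ that always writes $\log_2M$ bits, and an arbitrary map $\mathsf c$ from such strings to $\B^n$, with
\begin{equation}
\Prob{d(X^n,\mathsf c(\mathsf f(X^n)))>d}\le\epsilon .
\end{equation}
The least value of $\frac1n\log M$ is denoted by $R(n,d,\epsilon,T,S)$.
\end{defn}

Private or shared randomness does not help, since it can be fixed to its best value.

\subsection{Tilted information}

Let $\lambda^\star=-R'(d)$, and let $\jmath(x)$ be the $d$-tilted information of \cite{kv}. Its mean is $R(d)$ and its variance is $V(d)$. For every $y\in\B$ we have \cite{csiszar,kv}
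\begin{equation}
\sum_{x\in\A}P(x)\exp\{\jmath(x)+\lambda^\star d-\lambda^\star d(x,y)\}\le1 .
\end{equation}
Normalize the summand to a distribution $G_y$ on $\A$. It has full support, and
\begin{equation}
\log\frac{G_y(x)}{P(x)}\ge\jmath(x)+\lambda^\star\big(d-d(x,y)\big). \label{eq:G}
\end{equation}
For a sequence $y$ we write $G_y$ for the product of the $G_{y_j}$.

\subsection{Decision trees and noise}

In this subsection, $P$ and $\{G_y\}_{y\in\B}$ are any distributions of full support on $\A$. A decision tree of depth $L$ reads at most $L$ letters, choosing each index from the earlier answers. Its transcript is the list of indices and answers. We use two standard properties of a product measure $\mu$.

\begin{property}[Chain rule]\label{p:chain}
Run a decision tree on $X$ and split its transcript into consecutive parts. For each part, take the conditional divergence, given the earlier parts, between its true law and its law when the unread letters follow $\mu$. These divergences sum to at most $D(P_X\|\mu)$.
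\end{property}

\begin{property}[Shearer's inequality, e.g., \cite{glss}]\label{p:shearer}
If no index lies in more than $r$ of the sets $J_i$, then $\sum_iD(P_{X_{J_i}}\|\mu_{J_i})\le rD(P_X\|\mu)$.
\end{property}

Let $X^\eta$ be obtained from $X$ by replacing each letter, independently with probability $\eta$, by a fresh sample from $P$.

\begin{lemma}\label{lem:noise}
There are $c_0,C_0>0$, depending only on $P$ and $\{G_y\}$, such that the following hold for every $m$ and $0<\eta<1$.
\begin{enumerate}
\item[(a)] If $X\sim P^m$ and $A\subseteq\A^m$, then
\[
P^m(A)^2\le\Prob{X\in A,\ X^\eta\in A}\le P^m(A)^{1+c_0\eta}.
\]
\item[(b)] If $X\sim G_y$ with $y\in\B^m$, the transcripts of a tree of depth $L$ on $X$ and on $X^\eta$ are within $C_0\eta\sqrt L$ in total variation.
\end{enumerate}
\end{lemma}
\begin{proof}
Appendix \ref{appx:noise}.
\end{proof}

\section{Prior work}
\label{sec:prior}

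\subsection{Achievability bounds}

We use Shannon's random coding bound in the following form.

\begin{thm}[{Achievability, \cite{shannon}, \cite[Theorem 1]{kv}}]\label{thm:shannon}
For every $P_{Y|X}$ and $\gamma>0$ there is a code with $M$ codewords whose distortion exceeds $d'$ with probability at most
\[
\Prob{d(X,Y)>d'}+\Prob{\imath_{X;Y}(X;Y)>\log M-\gamma}+e^{-\exp(\gamma)},
\]
where $\imath_{X;Y}$ is the information density.
\end{thm}

Polar codes approach $R(d)$ in time $O(n\log n)$ \cite{ku}. In channel coding, variants with large kernels come within $n^{-1/2+\delta}$ of capacity in that time \cite{gry}. Their usual implementations keep at least linearly many intermediate values in memory.

\subsection{Gaussian approximation}

The expansion \eqref{eq:kv} is due to Kostina and Verd\'u \cite{kv} and to Ingber and Kochman \cite{ik}. For finite alphabets, Tan \cite{tan} showed that its remainder is $\frac{\log n}{2n}+O(\frac1n)$. Logarithmic redundancy under other criteria is studied in \cite{zyw,fan}. These results place no limit on computation.

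\subsection{Converse bounds on complexity}

Savage \cite{savage} bounded the work and delay of a decoder in terms of its error probability, and Grover \cite{grover} bounded the energy of planar circuits. Bazzi and Mitter \cite{bm} related the time and space of a channel encoder to minimum distance. Bounds in terms of the gap to capacity or to $R(d)$ are known for particular families, such as message passing on sparse graphs \cite{sw} and low-density generator matrix codes \cite{kud}. Sequential encoders are studied in \cite{ng,merhav}, and the memory of one-pass universal lossless compressors in \cite{gagie}. We are not aware of an earlier bound on the gap that covers random-access algorithms and all codes.

\subsection{Time-space tradeoffs}

Cutting a computation into stages is the method of Borodin and Cook \cite{bc}. They show, for a given function, that a short stage has an exponentially small chance of producing many correct outputs. That step fails here, because the code designer chooses the function. A block code of length $L$ does produce its outputs from $L$ reads, and it loses only $O(\log L)$ nats. This loss is much smaller than the $S$ nats that one stage passes to the next, so single-block converses cannot simply be added up.

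We borrow several other ideas. Conditioning on success follows Tyagi and Watanabe \cite{tw}. Counting repeated reads across a hierarchy of time scales resembles the information transfer method of P\u{a}tra\c{s}cu and Demaine \cite{pd}. Resampling a run given its output is in the spirit of the likelihood encoder \cite{cuff}. The contrast between the two parts of Lemma \ref{lem:noise} is an elementary relative of Talagrand's convolution conjecture \cite{el,lgf}, whose solution we do not need.

\section{New finite blocklength bounds}
\label{sec:new}

\subsection{Converse bounds}

The converse bounds are not specific to source coding. Fix distributions $P$ and $\{G_y\}_{y\in\B}$ of full support on $\A$, and a number $\rho>0$. Constants depend only on these.

Let $X$ be a random element of $\A^n$ with an \emph{arbitrary} law. Let $F$ be the output of a $(T,S)$ program on $X$, and assume that
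\begin{equation}
H(F)\ge\rho n. \label{eq:rho}
\end{equation}
Let $Y$ be any function of $F$ with values in $\B^n$, and put
\begin{equation}
\Gamma=D(P_X\|P^n)+D(P_{X|F}\|G_Y|P_F). \label{eq:Gamma}
\end{equation}
Thus $\Gamma$ is small when $X$ is nearly memoryless both before and after $F$ is observed. The next two theorems show that a program with little time and space cannot achieve this.

\begin{thm}[Converse, oblivious programs]\label{thm:obl}
If the program is oblivious, then
\begin{equation}
\Gamma\ge\frac{cn}{p^6S^2}-1. \label{eq:obl}
\end{equation}
\end{thm}

\begin{proof}
Let $L=\lceil C_1p^4S^2\rceil$, with $C_1$ large. We may assume $L\le T$, since otherwise \eqref{eq:obl} is trivial for small $c$. Cut the computation into $K=\lceil T/L\rceil\le2T/L$ stages of at most $L$ steps.

Let $B$ be the set of indices read more than $r=2p\log|\A|/\rho$ times. Then $|B|\log|\A|\le\rho n/2$, so
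\begin{equation}
H(F|X_B)\ge\rho n/2. \label{eq:HB}
\end{equation}
Let $J_i$ be the set of indices outside $B$ read in stage $i$. Let $U_i$ be the string written in that stage, which is a fixed substring of $F$. Define
\begin{align}
\alpha_i&=D(P_{X_{J_i}|X_B}\|P^{|J_i|}\,|\,P_{X_B}),\\
\delta_i&=D(P_{X_{J_i}|F,X_B}\|G_{Y_{J_i}}\,|\,P_{F,X_B}).
\end{align}
By the chain rule and Property \ref{p:shearer},
\begin{equation}
\sum_i(\alpha_i+\delta_i)\le r\Gamma. \label{eq:budget}
\end{equation}

Fix $i$ and the value of $X_B$. For a string $u$, let $A_u$ be the set of $x_{J_i}$ on which the stage writes $u$ from \emph{some} starting configuration. Each $x_{J_i}$ lies in at most $e^S$ of these sets, so $\sum_uP(A_u)\le e^S$, where $P$ also denotes the product measure. Put $k=\rho L/(16p)$ and call $u$ \emph{light} if $P(A_u)\le e^{-k}$. At most $e^{S+k}$ strings are not light.

Let $\pi_i=\Prob{U_i\text{ is light}}$. Since $k\ge S+1$ for large $C_1$,
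\begin{equation}
H(U_i|X_B)\le\log2+S+k+\pi_iL\le2k+\pi_iL .
\end{equation}
Summing over $i$ and using \eqref{eq:HB} and $2kK\le\rho n/4$ gives
\begin{equation}
\frac1K\sum_i\pi_i\ge\frac{\rho}{8p}. \label{eq:pibar}
\end{equation}

Now compare the events
\begin{align}
E&=\{U_i\text{ is light},\ X_{J_i}\in A_{U_i}\},\\
E'&=\{U_i\text{ is light},\ X^\eta_{J_i}\in A_{U_i}\}.
\end{align}
Since $X_{J_i}\in A_{U_i}$ always, $\Prob{E}=\pi_i$. On $E'$, both $X_{J_i}$ and $X_{J_i}^\eta$ lie in $A_u$ for some light $u$. By Pinsker's inequality and Lemma \ref{lem:noise}(a),
\begin{equation}
\Prob{E'}\le\sqrt{\alpha_i}+e^{S-c_0\eta k}.
\end{equation}
Next, replace the law of $X_{J_i}$ given $(F,X_B)$ by $G_{Y_{J_i}}$. This changes each of $\Prob{E}$ and $\Prob{E'}$ by at most $\sqrt{\delta_i}$. After the replacement they differ by at most $C_0\eta\sqrt L$, by Lemma \ref{lem:noise}(b). Therefore
\begin{equation}
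\pi_i\le e^{S-c_0\eta k}+C_0\eta\sqrt L+\sqrt{\alpha_i}+2\sqrt{\delta_i}. \label{eq:test}
\end{equation}

Choose $\eta$ so that $C_0\eta\sqrt L=\rho/(32p)$. Then $c_0\eta k\ge c\sqrt{C_1}\,S$, with $c$ independent of $C_1$. Since $S\ge\max\{2,\log p\}$, the first term of \eqref{eq:test} is at most $\rho/(32p)$ for large $C_1$. By \eqref{eq:pibar}, the average of $\sqrt{\alpha_i}+2\sqrt{\delta_i}$ is at least $\rho/(16p)$. Hence $\sum_i(\alpha_i+\delta_i)\ge cK/p^2$. With \eqref{eq:budget} and $K\ge pn/L$, we obtain $\Gamma\ge cn/(p^2L)$.
\end{proof}

\begin{thm}[Converse, general programs]\label{thm:gen}
For every program,
\begin{equation}
\Gamma\ge n\,(pS)^{-Cp\log2p}-1. \label{eq:gen}
\end{equation}
\end{thm}
\begin{proof}
Appendix \ref{appx:gen}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:obl} never learns the starting configuration of a stage. It does not need to, because all configurations read the same letters. In a general program they may read different letters, and Lemma \ref{lem:noise}(b) no longer applies to $A_u$. The proof of Theorem \ref{thm:gen} therefore pays $S$ nats to learn one configuration and recovers the cost over many consecutive windows. This works at a time scale where few letters are read twice. Finding such a scale is what makes \eqref{eq:gen} exponential in $p$.
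\end{remark}

\subsection{Achievability bound}

We return to the source of Section \ref{sec:prelim}.

\begin{thm}[Achievability]\label{thm:ach}
There is $p_0$ such that, for fixed $p\ge p_0$, large $n$ and $C\log n\le S\le n^{1/3}$, an oblivious encoder attains the rate
\begin{equation}
R(d)+C\sqrt{\frac{\log S}{S}}.
\end{equation}
\end{thm}

\begin{proof}
Let $L=\lfloor S/(2\log|\A|)\rfloor$ and $\delta=C'\sqrt{\log L/L}$. Apply Theorem \ref{thm:shannon} to $L$ letters, with the memoryless channel that achieves $R(d-3\delta)$. Take $d'=d-2\delta$ and $\gamma=L\delta/2$, and let the code size be the least power of two above $\exp\{L(R(d-3\delta)+\delta)\}$.

The per-letter information density is bounded in absolute value by $|R'(d-3\delta)|\max d(x,y)$. By Hoeffding's inequality, the excess-distortion probability is at most $1/L$ for large $C'$. So the mean distortion is at most $d-\delta$, and the rate is $R(d)+O(\delta)$.

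Apply this code to $\lfloor n/L\rfloor$ consecutive blocks, and reproduce the remaining letters arbitrarily. By Chebyshev's inequality, the overall distortion exceeds $d$ with probability $O(L/(n\delta^2))=o(1)$. The encoder stores one block and a step counter, and makes $O(n)$ steps.
\end{proof}

\section{Gaussian approximation}
\label{sec:gauss}

\subsection{Main result}

\begin{thm}[Gaussian approximation with bounded time and space]\label{thm:main}
Every $(n,M,d,\epsilon,T,S)$ code satisfies
\begin{align}
\log M\ge{}&nR(d)+\sqrt{nV(d)}\,\Qinv{\epsilon}\notag\\
&+n\Delta(p,S)-\log n-O(1), \label{eq:main}
\end{align}
with $\Delta$ as in \eqref{eq:Delta}. The constants in $\Delta$ depend only on the source, the distortion measure and $d$. The term $O(1)$ may also depend on $\epsilon$.
\end{thm}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(i)] Fix $p\ge p_0$. There are $c_p,C_p>0$ such that, for large $n$ and $C_p\log n\le S\le n^{c_p}$,
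\[
S^{-C_p}\le R(n,d,\epsilon,pn,S)-R(d)\le C_p\sqrt{\frac{\log S}{S}}.
\]
\item[(ii)] If the rate is $R(d)+O(n^{-\theta})$ for some $\theta>0$, and $S=(\log n)^{O(1)}$, then
\[
T=\Omega\left(\frac{n\log n}{(\log\log n)^2}\right).
\]
\item[(iii)] An oblivious encoder of rate $R(d)+O(n^{-1/2})$ has $T^3S=\Omega(n^{13/4})$. If its rate satisfies \eqref{eq:kv}, then $T^3S=\Omega(n^{7/2}/\sqrt{\log n})$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) combines Theorems \ref{thm:ach} and \ref{thm:main}. In (ii), \eqref{eq:main} forces $p\log(2p)\log(pS)\ge c\log n$. In (iii), it forces $p^6S^2\ge c\sqrt n$ and $p^6S^2\ge cn/\log n$, respectively.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By the Berry--Esseen theorem there is
\begin{equation}
\gamma=nR(d)+\sqrt{nV(d)}\,\Qinv{\epsilon}-O(1)
\end{equation}
such that $\Prob{\sum_j\jmath(X_j)\ge\gamma}\ge\epsilon+n^{-1/2}$ for large $n$. If $V(d)=0$, take $\gamma=nR(d)$.

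Let $E$ be the event that $\sum_j\jmath(X_j)\ge\gamma$ and the distortion is at most $d$. Then $a=-\log\Prob{E}\le\frac12\log n$. Let $X$ have the law of the source conditioned on $E$. Put $F=\mathsf f(X)$ and $Y=\mathsf c(F)$, and take $G_y$ from \eqref{eq:G}.

We have $D(P_X\|P^n)=a$. Since $F$ is a function of $X$,
\begin{align}
D(P_{X|F}\|G_Y|P_F)&=H(F)+a-\E{\log\frac{G_Y(X)}{P^n(X)}}\\
&\le H(F)+a-\gamma, \label{eq:DF}
\end{align}
where \eqref{eq:DF} uses \eqref{eq:G} and the definition of $E$. The left side is nonnegative, so $H(F)\ge\gamma-a$. Thus \eqref{eq:rho} holds with $\rho=R(d)/2$ for large $n$. Moreover,
\begin{equation}
\log M\ge H(F)\ge\gamma-2a+\Gamma .
\end{equation}
Theorems \ref{thm:obl} and \ref{thm:gen} now give \eqref{eq:main}. \hfill$\square$

\begin{remark}
Under an average distortion constraint no conditioning is needed. The same computation gives $H(F)\ge nR(d)$ and $\Gamma\le\log M-nR(d)$, so $\log M\ge nR(d)+n\Delta(p,S)-1$ for every $n$.
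\end{remark}

\section{Binary memoryless source}
\label{sec:BMS}

Consider a binary source with bias $q\le\frac12$, bit error rate distortion and $0<d<q$. Here $G_y$ is the binary symmetric channel with crossover probability $d$. With $h$ the binary entropy function, $R(d)=h(q)-h(d)$, and
\begin{equation}
V(d)=q(1-q)\log^2\frac{1-q}{q}
\end{equation}
does not depend on $d$ \cite{kv}. So the second-order term is the same for lossless and lossy compression. The cost of attaining it is very different.

At $d=0$, an arithmetic coder \cite{wnc} with registers of $O(\log n)$ bits describes $x^n$ in $-\log P^n(x^n)+O(1)$ nats. Padding or truncating its output to a fixed length attains both terms of \eqref{eq:kv}, with $T=O(n)$ and $S=O(\log n)$.

At any $0<d<q$, Theorem \ref{thm:main} shows that a linear-time encoder needs $S=n^{\Omega(1)}$ to do the same. If it is oblivious, it needs $S=\Omega(n^{1/4})$. The two problems are thus separated exponentially in space. The hypothesis that fails at $d=0$ is that $G_y$ has full support.

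\section{Discrete memoryless channel}
\label{sec:DMC}

Consider a channel with input alphabet $\B$, output alphabet $\A$, transition probabilities $G_y(x)>0$ and capacity $\mathsf C>0$. The messages are the $M$ binary strings of length $\log_2M$, and they are equiprobable. The encoder is arbitrary. The decoder is a $(T,S)$ program that reads the channel output and writes its estimate of the message.

\begin{thm}[Converse, channel decoders]\label{thm:dmc}
If the average error probability is at most $\epsilon<1$, then
\begin{equation}
\log M\le n\mathsf C-n\Delta(p,S)+O(\sqrt n), \label{eq:dmc}
\end{equation}
with $\Delta$ as in \eqref{eq:Delta} and constants in $\Delta$ that depend only on the channel.
\end{thm}

\begin{proof}
Let $P$ be the capacity-achieving output distribution. It has full support, and $D(G_y\|P)\le\mathsf C$ for every $y$. Condition the joint law of the message and the channel output $X$ on correct decoding, and put $b=-\log(1-\epsilon)$. Under this law the decoder's output $F$ is the message. Let $Y$ be its codeword. Conditioning multiplies probabilities by at most $e^b$, so
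\begin{equation}
D(P_{X|F}\|G_Y|P_F)\le b,\qquad H(F)\ge\log M-b.
\end{equation}

Before conditioning, and given the message, $\log(G_Y(X)/P^n(X))$ has mean at most $n\mathsf C$ and variance $O(n)$. After conditioning, its mean is therefore at most $n\mathsf C+O(\sqrt n)$. Since
\begin{align}
D(P_X\|P^n)={}&D(P_{X|F}\|G_Y|P_F)-H(F)\notag\\
&+\E{\log\frac{G_Y(X)}{P^n(X)}},
\end{align}
we obtain $\Gamma\le n\mathsf C-\log M+O(\sqrt n)$.

If $\log M\ge n\mathsf C/2+b$, apply Theorems \ref{thm:obl} and \ref{thm:gen} with $\rho=\mathsf C/2$. Otherwise \eqref{eq:dmc} holds once the constants are chosen so that $\Delta\le\mathsf C/2$.
\end{proof}

In particular, a decoder that operates within $O(n^{-1/2})$ of capacity, as optimal codes do \cite{ppv}, obeys the time bound of Corollary \ref{cor:main}(ii) if its memory is polylogarithmic. If it is oblivious, it has $T^3S=\Omega(n^{13/4})$.

\section{Conclusion}

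Limits on time and memory impose a rate penalty that no choice of code can avoid, both in lossy compression and in channel coding. For linear-time encoders the penalty is a power of $1/S$, so memory acts as a blocklength.

Several questions remain open. We do not know the right exponent of $S$, or whether the penalty for general programs is polynomial in $1/p$, as it is for oblivious ones. Theorem \ref{thm:gen} uses the finiteness of the alphabet, so the Gaussian source is not covered. Finally, the bounds say nothing once $S$ is linear in $n$. They do not decide whether polynomial time with unrestricted memory can attain the remainder in \eqref{eq:kv}.

\appendices

\section{Proof of Lemma \ref{lem:noise}}
\label{appx:noise}

(a) Given the set of replaced indices and the letters that are kept, $X$ and $X^\eta$ are independent and identically distributed. The lower bound follows from Jensen's inequality.

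For the upper bound, let $N_t$ be the semigroup that resamples each letter from $P$ at rate one, and let $1-\eta=e^{-t}$. Its logarithmic Sobolev constant $\alpha>0$ depends only on $P$, and not on $m$. Hypercontractivity \cite[Lemma 3.2 and Theorem 3.5]{dsc} and duality give $\|N_{t/2}f\|_2\le\|f\|_{1+\exp(-2\alpha t)}$. Hence
\begin{equation}
\Prob{X\in A,\ X^\eta\in A}=\|N_{t/2}1_A\|_2^2\le P^m(A)^{1+\tanh\alpha t}.
\end{equation}
Finally, $\tanh\alpha t\ge\tanh\alpha\eta\ge\eta\tanh\alpha$.

(b) The letters of $X^\eta$ are independent with laws $(1-\eta)G_{y_j}+\eta P$. All these probabilities are bounded away from zero, so
\begin{equation}
D(G_{y_j}\|(1-\eta)G_{y_j}+\eta P)\le C\eta^2
\end{equation}
by comparison with the $\chi^2$ divergence. By the chain rule, the divergence between the two transcripts is at most $CL\eta^2$. Apply Pinsker's inequality. \hfill$\square$

\section{Proof of Theorem \ref{thm:gen}}
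\label{appx:gen}

Put
\begin{equation}
J=\lceil C_1p\log2p\rceil,\qquad g=\lceil C_2p^7S\rceil,
\end{equation}
where $C_1$ is large and $C_2$ is then chosen large in terms of $C_1$. We will show that
\begin{equation}
\Gamma\ge n2^{-J}g^{-J-1}\quad\text{whenever } g^{J+1}\le T. \label{eq:goal}
\end{equation}
If $g^{J+1}>T$, then $n2^{-J}g^{-J-1}<1$. Since $pS\ge2$, \eqref{eq:goal} therefore implies \eqref{eq:gen}.

\subsection{Choice of scales}

For $1\le t\le J+1$, cut the $T$ steps into consecutive blocks of length $g^t$, the last possibly shorter. Let $D_t$ be the expected number of pairs (index, block) such that the index is read in the block. Since $T\ge D_1\ge\dots\ge D_{J+1}\ge0$, some $t\le J$ has
\begin{equation}
D_t-D_{t+1}\le T/J. \label{eq:scale}
\end{equation}
Let $L=g^t$. Call the blocks of length $L$ \emph{windows}, and those of length $gL$ \emph{epochs}.

Let $n_j$ be the number of epochs in which index $j$ is read, so that $\sum_jn_j\le T$. For every $m\ge0$ we have $\sum_{u\ge1}2^u\min\{1,4^{-u}m^2\}\le4m$. Hence some $\phi\in\{2^{-1},\dots,2^{-J}\}$ satisfies
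\begin{equation}
\mathbb E\sum_j\min\{1,\phi^2n_j^2\}\le4\phi T/J. \label{eq:phi}
\end{equation}

\subsection{Revealing the input}

Independently of $X$, select each epoch with probability $\phi$. A window is selected if its epoch is. Give each window a coin that shows heads with probability $1/J$. Also give it an independent noise pattern of rate $\eta$, meaning a random set of indices together with their replacement letters. The rate $\eta$ is chosen below. Let $\Omega$ denote all this auxiliary randomness, and let $Z$ list the starting configurations of the selected epochs.

Given $(\Omega,Z)$, visit the selected windows in order and reveal letters of $X$ as follows. Call an index \emph{old} in window $w$ if it was revealed before $w$.
\begin{itemize}
\item The \emph{true run} executes the window on $X$. We reveal the letters it reads, and denote its output by $U_w$.
\item The \emph{trial run} starts from the same configuration, but the window's noise pattern is applied to the letters that are not old. Denote its output by $U_w'$. If the coin shows heads, we also reveal the letters of $X$ at the indices it reads.
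\end{itemize}
This procedure is a decision tree. Let $\F_w$ consist of the selection, $Z$, the earlier coins and noise patterns, and the old letters. It determines the starting configuration of $w$, and hence the number of bits written before $w$.

Let $W$ be the expected number of selected windows. Then
\begin{equation}
\phi T/L\le W\le2\phi T/L, \label{eq:W}
\end{equation}
and the expected number of selected epochs is at most $2W/g$. For quantities $\xi_w$ attached to the windows, write
\begin{equation}
\av{\xi}=\frac1W\,\mathbb E\sum_{w\text{ selected}}\xi_w .
\end{equation}

Consider the transcript revealed in $w$, including the coin and the noise pattern. Let $\alpha_w$ be the divergence between its law given $\F_w$ and its law when the letters that are not old are independent samples from $P$. Let $\delta_w$ be the divergence between its law given $(\F_w,F)$ and its law when those letters follow $G_Y$. Conditioning on $Z$ increases each term of \eqref{eq:Gamma} by at most $H(Z|\Omega)\le2WS/g$. By Property \ref{p:chain},
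\begin{equation}
W\av{\alpha+\delta}\le\Gamma+4WS/g.
\end{equation}

Suppose, for a contradiction, that
\begin{equation}
\Gamma\le WS/g. \label{eq:contra}
\end{equation}
Then $\av{\alpha+\delta}\le5S/g$.

Now consider the joint transcript of both runs, whatever the coin shows. Let $\sigma_w$ and $\sigma_w'$ be the total variation distances for this transcript in the two comparisons above. It is revealed with probability $1/J$, independently of everything else. Pinsker's and Jensen's inequalities therefore give
\begin{equation}
\av\sigma,\ \av{\sigma'}\le\theta:=2\sqrt{JS/g}. \label{eq:theta}
\end{equation}
For any $c>0$, a large $C_2$ makes $\theta\le c/p^2$.

\subsection{The outputs depend on letters that are not old}

Let $H_w$ be the entropy of $U_w$ given the value of $\F_w$, and let $\psi(s)=h(s)+s\log|\A|$, where $h$ is the binary entropy function.

\begin{lemma}\label{lem:fresh}
If $J\ge24$, then
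\begin{equation}
\phi\rho n\le W\big(S+\av H+\av\alpha\big)+\phi T\,\psi(12/J). \label{eq:fresh}
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ list the outputs of the selected windows. The outputs of all epochs determine $F$, and each epoch is selected with probability $\phi$. By the chain rule,
\begin{equation}
H(V|\Omega)\ge\phi H(F)\ge\phi\rho n. \label{eq:V}
\end{equation}
We bound $H(V|\Omega)$ from above by describing $V$.

For each selected $w$, draw a \emph{copy run} from the conditional law of the true run given $(\F_w,U_w)$. The copies are drawn independently given $(X,\Omega)$. The copy writes $U_w$, and given $\F_w$ it has the same law as the true run.

Let $\Xi_w\in\A^L$ list the letters that the copy reads at indices that are not old, in order of first reading, padded with independent samples from $P$. Given $\F_w$, the mean over $U_w$ of the divergence of $P_{\Xi_w|\F_w,U_w}$ from $P^L$ is a sum of two terms. One is the mutual information between the true run and $U_w$, which equals $H_w$. The other is the divergence of the true run from its law under $P$, which is at most $\alpha_w$. Hence, with $\Xi=(\Xi_w)$,
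\begin{equation}
I(V;\Xi|\Omega)\le I(X;\Xi|\Omega)\le W\av{H+\alpha}. \label{eq:Xi}
\end{equation}

Let $\Lambda$ have one entry for each selected step. The entry is the letter read if this is the first step at which any copy reads that index as old. Otherwise it is blank.

Given $\Omega$, $\Xi$, $\Lambda$ and the starting configurations of all selected windows, we can replay the copies in order. Indeed, a nonblank entry supplies the letter. At a blank entry, the letter is already known if the index had a nonblank entry earlier or was read earlier in the same copy. In the remaining case the index is not old, and the letter is the next one in $\Xi_w$. So these data determine $V$, and
\begin{equation}
H(V|\Omega)\le I(V;\Xi|\Omega)+WS+H(\Lambda|\Omega). \label{eq:replay}
\end{equation}

It remains to count the nonblank entries. Call an index \emph{reused} once a true run has read it as old, and let $N$ be the final number of reused indices. A reused index is read by the true runs of two selected windows, or else by a trial run whose coin shows heads. In the first case, either both windows lie in one selected epoch, or two epochs that read the index are selected. By \eqref{eq:scale} and \eqref{eq:phi},
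\begin{equation}
\E N\le\phi(D_t-D_{t+1})+\frac{4\phi T}{J}+\frac{\phi T}{J}\le\frac{6\phi T}{J}.
\end{equation}

Let $R_w$ be the set of indices that are old but not yet reused at the start of $w$. It is determined by $\F_w$. Distinct nonblank entries concern distinct indices, so at most $N$ of them concern an index that was already reused. Every other nonblank entry concerns an index of $R_w$ read by the copy in $w$. The copy has the same conditional law as the true run, and the true runs read exactly $N$ such indices in total. So the expected number of nonblank entries is at most $2\,\E N\le12\phi T/J$.

The length of $\Lambda$ is determined by $\Omega$ and has mean $\phi T$. Since $\psi$ is concave, and increasing on $[0,\frac12]$, we get $H(\Lambda|\Omega)\le\phi T\psi(12/J)$. Combining this with \eqref{eq:V}--\eqref{eq:replay} proves \eqref{eq:fresh}.
\end{proof}

Choose $C_1$ so large that $J\ge24$ and $p\,\psi(12/J)\le\rho/4$ for all $p\ge1$. Then \eqref{eq:W} and \eqref{eq:fresh} give
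\begin{equation}
\frac{S+\av H+\av\alpha}{L}\ge\frac{3\rho}{8p}. \label{eq:Hlow}
\end{equation}

Given $\F_w$, write $\mathbb P_0$ for probability when the letters that are not old are independent samples from $P$. Put $k=\rho L/(8p)$. Call a binary string $u$ \emph{light} if
\begin{equation}
\mathbb P_0[u\text{ is a prefix of }U_w]\le e^{-k},
\end{equation}
and let $\pi_w=\mathbb P_0[U_w\text{ is light}]$. At most $e^k$ strings of each length are not light, and $U_w$ has length at most $L$. Thus
\begin{equation}
H_w\le\log(2L+2)+k+(\pi_w+\sigma_w)L .
\end{equation}
Substitute this in \eqref{eq:Hlow}, and use \eqref{eq:theta} and $L\ge C_2p^7S$. For large $C_2$ we obtain
\begin{equation}
\av\pi\ge\frac{\rho}{8p}. \label{eq:pilow}
\end{equation}

\subsection{The trial run}

Call a string \emph{wrong} in $w$ if it is not a prefix of the part of $F$ that follows the bits written before $w$. This notion depends only on $(\F_w,F)$. The true output $U_w$ is never wrong. We bound the probability that $U_w'$ is wrong in two ways.

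First, suppose that $U_w$ and $U_w'$ are both light and have no common light prefix. Then neither is a prefix of the other, so $U_w'$ is wrong. By the lower bound in Lemma \ref{lem:noise}(a), both are light with $\mathbb P_0$-probability at least $\pi_w^2$.

If they have a common light prefix, they share a minimal one. The minimal light strings $v$ form a prefix-free set. So the events $A_v=\{v\text{ is a prefix of }U_w\}$ are disjoint, and each has $\mathbb P_0[A_v]\le e^{-k}$. By the upper bound in Lemma \ref{lem:noise}(a), a common light prefix has $\mathbb P_0$-probability at most
\begin{equation}
\sum_v\mathbb P_0[A_v]^{1+c_0\eta}\le e^{-c_0\eta k}.
\end{equation}
Returning to the true law,
\begin{equation}
\Prob{U_w'\text{ is wrong}\mid\F_w}\ge\pi_w^2-e^{-c_0\eta k}-\sigma_w. \label{eq:wrong1}
\end{equation}

Second, condition on $(\F_w,F)$, and let the letters that are not old follow $G_Y$. Then $U_w$ is wrong with probability at most $\sigma_w'$. By Lemma \ref{lem:noise}(b), $U_w'$ is wrong with probability at most $\sigma_w'+C_0\eta\sqrt L$. Returning to the true law,
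\begin{equation}
\Prob{U_w'\text{ is wrong}\mid\F_w,F}\le2\sigma_w'+C_0\eta\sqrt L. \label{eq:wrong2}
\end{equation}

Average \eqref{eq:wrong1} and \eqref{eq:wrong2}. By \eqref{eq:theta}, \eqref{eq:pilow} and Jensen's inequality,
\begin{equation}
\frac{\rho^2}{64p^2}\le e^{-c_0\eta k}+C_0\eta\sqrt L+3\theta. \label{eq:final}
\end{equation}
Choose $\eta$ so that $C_0\eta\sqrt L=\rho^2/(256p^2)$. Then
\begin{equation}
c_0\eta k\ge c\sqrt L/p^3\ge c\sqrt{C_2p},
\end{equation}
with $c$ independent of $C_2$. For large $C_2$, each of the three terms on the right of \eqref{eq:final} is at most $\rho^2/(256p^2)$. This contradicts \eqref{eq:final}.

So \eqref{eq:contra} is false. By \eqref{eq:W},
\begin{equation}
\Gamma>\frac{WS}{g}\ge\frac{\phi T}{gL}\ge n2^{-J}g^{-J-1},
\end{equation}
which is \eqref{eq:goal}. \hfill$\square$

\end{document}
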